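# A short proof of near-optimal hypergraph universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenadov proved that some $r$-uniform hypergraph with $O(n^{r-r/D}\log^{r/D} n)$ edges contains every $r$-uniform hypergraph with $n$ vertices and maximum degree at most $D$. We give a short and elementary proof. The host is built from overlapping words, and a vertex is embedded by reading random letters along its ancestors in $D$ forests. A single union bound shows that this works, and the only outside result needed is König's edge-colouring theorem.

## 1 Introduction

A hypergraph $\Gamma$ is *$\mathcal H$-universal* if it contains a copy, not necessarily induced, of each member of the family $\mathcal H$. The basic question is how few edges such a $\Gamma$ can have. This note concerns the family $\mathcal H^{(r)}(D,n)$ of $n$-vertex $r$-uniform hypergraphs ($r$-graphs) in which each vertex lies in at most $D$ edges.

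For graphs, the question goes back to Alon, Capalbo, Kohayakawa, Rödl, Ruciński and Szemerédi [3], and the work of Alon and Capalbo [1, 2] gave the answer $\Theta(n^{2-2/D})$. Parczyk and Person [13] and Hetterich, Parczyk and Person [7] took up larger $r$. Here counting gives the lower bound $\Omega(n^{r-r/D})$, which they matched when $r$ is even or $D=2$. Nenadov [11] came within a logarithmic factor of it for all $r$ and $D$.

**Theorem 1.1 (Nenadov).** *Let $r,D\ge 2$ be integers. There is a constant $C=C(r,D)$ such that, for each $n\in\mathbb N$, some $\mathcal H^{(r)}(D,n)$-universal $r$-graph $\Gamma$ satisfies*
$$e(\Gamma)\le Cn^{r-r/D}\log^{r/D} n .$$

The condition $r,D\ge2$ is implicit in [11]. If $r=1$ or $D=1$, the bound is $o(n)$, whereas $\Gamma$ must contain $\lfloor n/r\rfloor$ disjoint edges.

We know of two earlier routes to Theorem 1.1. Nenadov's uses Edmonds' matroid partitioning theorem, spectral expanders, and a tail bound for branching random walks. The tail bound is the bulk of the work, and it is proved by encoding a depth-first search and then estimating all moments. More recently, Chen, Hou and Liu [6] proved a stronger theorem, which for $D>r/(r-1)$ gives $O(n^{r-r/D})$ edges on exactly $n$ vertices. Their argument uses weighted separators, a multi-scale weight function built by a potential argument, and a vector partitioning lemma of Beck–Fiala type.

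Our aim is a proof of Theorem 1.1 that needs none of these tools. We keep the outline of [1, 4, 11]: describe the hypergraph by a few forests, let each forest supply one coordinate of a random label, and provide $O(\log n)$ host vertices per label. The decomposition into forests is assembled from ideas in [4, 6, 11]. What is new is the treatment of the labels. We replace expanders by de Bruijn graphs, so that probabilities are bounded just by counting letters. All coordinates can then be handled in one union bound, using the following lemma.

### 1.1 Tail bound for random words

Fix $\ell\in\mathbb N$ and a rooted forest $T$. The *depth* of a vertex is its distance from the root of its component, and a vertex counts as its own ancestor. If $v$ has depth at least $\ell$, its *window* $P(v)$ consists of the first $\ell$ vertices of the path from $v$ to the root, starting with $v$. For a set $W$ of such vertices, let $P(W)=\bigcup_{v\in W}P(v)$.

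**Lemma 1.2.** *Let $T$ be a rooted forest with maximum degree at most $\Delta$, and let $V$ be a set of $n$ vertices of depth at least $\ell$. If $Q\ge 17\Delta^2$ and $k\ge 16n/Q^\ell$ are integers, then*
$$\sum_{W\in\binom Vk}Q^{-|P(W)|}\le 2^{-k}.$$

To see this as a tail bound, write independent uniform letters from $[Q]=\{1,\dots,Q\}$ on the vertices of $T$, and give each $v\in V$ the word read along its window. All vertices of $W$ receive a prescribed word with probability at most $Q^{-|P(W)|}$. So the lemma bounds the probability that this word is used $k$ or more times.

The word of a child arises from that of its parent by prepending a random letter and dropping the last one. The process is therefore a branching random walk on a de Bruijn graph. Growing trees inside such networks is an old theme in parallel computing; see [5, 9] for hypercubes and butterflies, and [12] for de Bruijn graphs.

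## 2 Decomposition Lemma

The *density* $m(H)$ of a hypergraph $H$ is the largest value of $e(H')/v(H')$ over its non-empty subhypergraphs $H'$.

**Lemma 2.1.** *Let $a,b\in\mathbb N$ satisfy $b\le(r-1)a$, and let $H$ be an $r$-graph with $m(H)\le a/b$ and maximum degree at most $D$. Then there are forests $T_1,\dots,T_a$ on $V(H)$, of maximum degree at most $(r-1)D$, such that every hyperedge $h$ has subsets $h_1,\dots,h_a$ with the following properties:*

- **(D1)** $|h_1|+\dots+|h_a|=b$;
- **(D2)** *for each $i$, every vertex of $h_i$ is within distance $2$ in $T_i$ of some vertex of $h\setminus h_i$.*

This is a variant of [11, Lemma 2.1]. The use of Hall's and König's theorems in place of matroids appears in the proof of [6, Lemma 2.1], and the folding of cycles into paths is as in [4, 11]. König's theorem states that a bipartite multigraph with maximum degree at most $a$ has a proper edge-colouring with $a$ colours.

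*Proof.* Give each hyperedge $b$ tokens. We first place every token on a vertex of its hyperedge so that no vertex holds more than $a$ tokens. For $(a,b)=(D,r)$, the only case needed for Theorem 1.1, each hyperedge simply puts one token on each of its vertices. In general, give each vertex $a$ slots. If the hyperedges owning a set of tokens form the subhypergraph $H'$, then this set has size at most $b\,e(H')\le a\,v(H')$, which is the number of slots available to it. Hall's theorem now gives the placement.

Split the tokens of each hyperedge into at most $r-1$ groups of size at most $a$. View each token as an edge joining its group to the vertex that holds it. This is a bipartite multigraph with maximum degree at most $a$, so we can colour the tokens properly with colours from $[a]$. Let $h_i$ be the set of vertices holding a token of $h$ of colour $i$. Tokens of one colour lie on distinct vertices, so (D1) holds and, for fixed $i$, the sets $h_i$ are pairwise disjoint. They also lie in distinct groups, so $|h_i|\le r-1$.

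Fix $i$. For every $h$ and every $v\in h_i$, draw an arc from $v$ to some vertex of $h\setminus h_i$, and let $H_i$ be the underlying simple graph on $V(H)$. Its degrees are at most $(r-1)D$, because adjacent vertices share a hyperedge. At most one arc leaves each vertex, so each component of $H_i$ has at most one cycle. Replace each cycle $z_1z_2\dots z_c$ by the path $z_1z_cz_2z_{c-1}\dots$ on the same vertices. The result is a forest $T_i$ in which no degree has increased. The ends of every edge of $H_i$ are within distance $2$ in $T_i$, which gives (D2). ∎

## 3 Branching random walk on de Bruijn graphs

We prove Lemma 1.2 by constructing a random set that equals each $W\in\binom Vk$ with probability at least $2^kQ^{-|P(W)|}$. Bounding a sum by comparing it with a probability distribution is the principle behind encoding arguments [10]. The observation about ordering by depth, used for (2) below, also appears in [4].

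*Proof of Lemma 1.2.* Fix an ordering $\prec$ of $V$ by non-decreasing depth. For $W\subseteq V$ and any $v\in V$, whether or not it lies in $W$, put
$$t_W(v)=\bigl|P(v)\setminus P(\{u\in W: u\prec v\})\bigr|\qquad\text{and}\qquad p_W(v)=Q^{-t_W(v)}.$$
Adding the windows of $W$ one at a time shows that
$$\prod_{v\in W}p_W(v)=Q^{-|P(W)|}.\tag{1}$$

Let $|W|=k$, and suppose that $t_W(v)=t<\ell$. Then one of the first $t+1$ vertices in the window of $v$ is an ancestor of some $u\in W$ with $u\prec v$. This ancestor is at most $t$ steps above $v$. Since $u$ is no deeper than $v$, it is also at most $t$ steps above $u$. Hence $1\le\operatorname{dist}(u,v)\le 2t$, and in particular $t\ge1$. For a given $u$, at most $\Delta\sum_{j=0}^{2t-1}(\Delta-1)^j\le\Delta^{2t}$ vertices $v$ lie at such a distance. Treating the vertices with $t_W(v)=\ell$ separately, we get
$$\sum_{v\in V}p_W(v)\le \frac n{Q^{\ell}}+k\sum_{t\ge1}\Bigl(\frac{\Delta^2}{Q}\Bigr)^t\le\frac k{16}+\frac k{16}=\frac k8.\tag{2}$$

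Now build a random set $R\subseteq V$ by going through $V$ in order and including $v$ with probability $8p_R(v)/(1+8p_R(v))$. This is well defined, as $p_R(v)$ depends only on earlier decisions. For each $W\in\binom Vk$, it follows from (1), (2) and $1+x\le \mathrm e^x$ that
$$\Pr[R=W]=\frac{\prod_{v\in W}8p_W(v)}{\prod_{v\in V}\bigl(1+8p_W(v)\bigr)}\ge\frac{8^k\,Q^{-|P(W)|}}{\mathrm e^{k}}\ge 2^kQ^{-|P(W)|}.$$
These probabilities sum to at most $1$, and the lemma follows. ∎

## 4 Universal hypergraphs

The argument gives the density version of Theorem 1.1, which is [11, Theorem 4.1], with no extra work. It also covers the endpoint $q=1/(r-1)$. Write $\mathcal H^{(r)}(q,D,n)$ for the set of $H\in\mathcal H^{(r)}(D,n)$ with $m(H)\le q$. Every member of $\mathcal H^{(r)}(D,n)$ has density at most $D/r$, and $D/r\ge1/(r-1)$ when $r,D\ge2$. So Theorem 1.1 is the case $q=D/r$ of the following.

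**Theorem 4.1.** *Let $r\ge2$ and $D\ge 1$ be integers, and let $q\ge 1/(r-1)$ be rational. There is a constant $C=C(r,D,q)$ such that, for each $n\in\mathbb N$, some $\mathcal H^{(r)}(q,D,n)$-universal $r$-graph $\Gamma$ satisfies*
$$e(\Gamma)\le Cn^{r-1/q}\log^{1/q}n.$$

*Proof.* Logarithms are in base $2$, and implicit constants depend only on $r$, $D$ and $q$. We may assume that $n$ is large, since otherwise the complete $r$-graph on $n$ vertices will do. Write $q=a/b$ with $a,b\in\mathbb N$, and set
$$\Delta=rD,\qquad K=17\Delta^2,\qquad Q=K^a.$$
Let $\ell$ be the largest integer with $Q^\ell\le n/\log n$, and let $k=\lceil16n/Q^\ell\rceil$. Then $\ell\ge3$ and $16\log n\le k=O(\log n)$.

**Construction.** A *word* is an element of $[K]^\ell$. Two words are *close* if some block of $\ell-2$ consecutive letters occurs in both. A word is close to at most $9K^2$ words, since the block has three possible positions in each word and two letters remain to be chosen.

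A *label* is an $a$-tuple of words, so there are $Q^\ell$ labels. The hypergraph $\Gamma$ has $k$ vertices with each label. An $r$-set $f$ of vertices is a hyperedge if it has subsets $f_1,\dots,f_a$ such that

- $|f_1|+\dots+|f_a|=b$, and
- for each $i$, the $i$-th word of every vertex of $f_i$ is close to the $i$-th word of some vertex of $f\setminus f_i$.

We count hyperedges as ordered $r$-tuples. There are $O(1)$ choices for the positions of $f_1,\dots,f_a$. Next choose, for each $i$, the $i$-th words of the vertices outside $f_i$. These are $ra-b$ words in total. Each of the remaining $b$ words is close to one already chosen, so it has $O(1)$ possibilities. Finally, there are at most $k^r$ ways to pick vertices with the resulting labels. Thus
$$e(\Gamma)=O\bigl(K^{\ell(ra-b)}k^r\bigr)=O\bigl((n/\log n)^{r-b/a}\log^r n\bigr)=O\bigl(n^{r-1/q}\log^{1/q}n\bigr).$$

**Universality.** Let $H\in\mathcal H^{(r)}(q,D,n)$ and $V=V(H)$, and take $T_1,\dots,T_a$ from Lemma 2.1. Attach a pendant path of $\ell$ new vertices to each component of each $T_i$, and root the component at the far end of this path. Now $T_i$ has maximum degree at most $\Delta$, and every vertex of $V$ has depth at least $\ell$. Write $P_i$ for windows in $T_i$.

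For each $i$ and each vertex of $T_i$, choose a uniformly random letter from $[K]$, all independently. For $v\in V$, let $\phi_i(v)$ be the word read along the window of $v$ in $T_i$, and give $v$ the label $\phi(v)=(\phi_1(v),\dots,\phi_a(v))$.

Fix a label $\mathbf x$ and a set $W\in\binom Vk$. If all vertices of $W$ have label $\mathbf x$, then for each $i$ the letters on $P_i(W)$ are determined. So this event has probability at most
$$\prod_{i=1}^aK^{-|P_i(W)|}\le\max_{i\in[a]}Q^{-|P_i(W)|}\le\sum_{i=1}^aQ^{-|P_i(W)|}.$$
Sum over $W$ using Lemma 1.2, and then over $\mathbf x$. The probability that some label is used $k$ or more times is at most $Q^\ell a2^{-k}\le an^{-15}<1$. We may therefore fix the letters so that there is an injection $\psi\colon V\to V(\Gamma)$ sending each $v$ to a vertex with label $\phi(v)$.

If $u,v\in V$ are within distance $2$ in $T_i$, they have a common ancestor at most two steps above each of them. Both windows contain the first $\ell-2$ vertices of the path from this ancestor to the root, so $\phi_i(u)$ and $\phi_i(v)$ are close. Hence for each hyperedge $h$ of $H$, properties (D1) and (D2) show that $f=\psi(h)$, with $f_i=\psi(h_i)$, is a hyperedge of $\Gamma$. Thus $\psi$ embeds $H$ in $\Gamma$. ∎

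## 5 Concluding remarks

**The logarithmic factor.** Our host is explicit and has at most $17n$ vertices. The logarithm enters only through the union bound over labels, which needs $k=\Omega(\log n)$. The argument does not recover the optimal bound of [6].

**Branching random walks on expanders.** Although Theorem 1.1 no longer needs it, the method of Section 3 also gives a short proof of Nenadov's tail bound [11, Lemma 1.2]. Let $T$ be a rooted tree with maximum degree at most $\Delta$. Let $G$ be a $d$-regular graph on $N$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda\le d/(18\Delta)$. Map the root to a uniform vertex of $G$, and each other vertex to a uniform neighbour of the image of its parent. Fix $V\subseteq V(T)$ and $x\in V(G)$. Let $X$ count the vertices of $V$ mapped to $x$, and let $\mu=\mathbb E[X]=|V|/N$.

Order $V$ by depth. For $W\subseteq V$ and $v\in V$, let $t_W(v)$ be the distance from $v$ to the set of ancestors of those elements of $W$ that precede $v$, or $\infty$ if there are none. Put $p_W(v)=1/N+(\lambda/d)^{t_W(v)}$. A $t$-step random walk from any vertex ends at $x$ with probability at most $1/N+(\lambda/d)^t$ (see [8]). So, as in [11], all of $W$ is mapped to $x$ with probability at most $\prod_{v\in W}p_W(v)$.

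If $t_W(v)=t<\infty$, then $t\ge1$, and $v$ is reached from an element of $W$ by at most $t$ steps up and then $t$ steps down. There are at most $|W|(t+1)\Delta^t\le|W|(2\Delta)^t$ such vertices, so $\sum_{v\in V}p_W(v)\le\mu+|W|/8$. Building $R$ as before, with any $\theta>0$ in place of $8$, and summing over all $W\subseteq V$ gives
$$\mathbb E\Bigl[\bigl(1+\theta\mathrm e^{-\theta/8}\bigr)^X\Bigr]\le\sum_{W\subseteq V}\bigl(\theta\mathrm e^{-\theta/8}\bigr)^{|W|}\prod_{v\in W}p_W(v)\le\mathrm e^{\theta\mu}.$$
For $\theta=8$, Markov's inequality yields $\Pr[X>s\mu]\le\mathrm e^{-(s-8)\mu}$ for all $s>8$, which is the bound of [11] with $K_0=8$. Small deviations, which [11] does not cover, follow as well. Since $\ln(1+\theta\mathrm e^{-\theta/8})\ge\theta-\theta^2$ for $0<\theta\le1$, taking $\theta=\delta/4$ gives
$$\Pr[X\ge(1+\delta)\mu]\le\mathrm e^{-\delta^2\mu/8}\qquad\text{for }0<\delta\le1.$$
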